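\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\cone}{\mathcal C}

\title{Type II blow-up for the energy-critical wave equation in $\R^4$ and $\R^5$ by integration from the axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Samuelian's theorem on Type II blow-up at the rate $\lambda(t)=t^{-1-\nu}$ for the focusing energy-critical wave equation in dimensions $4$ and $5$. We prescribe the solution on the axis $r=0$ and solve the radial equation with $r$ as the evolution variable. Two contractions based on d'Alembert's formula then give a positive exact solution in the whole light cone. No high-order approximate solution, spectral theory or modulation analysis is needed. The argument treats both dimensions at once and works for every $\nu>0$, whereas the original theorem requires $\nu>1$ if $d=4$ and $\nu>3$ if $d=5$. One Sobolev bound in the original statement needs a correction. We prove the corrected bound and show that no solution satisfies the uncorrected one.
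\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns radial solutions of
\begin{equation}\label{nlw}
\Box u:=\partial_t^2u-\Delta u=F(u),\qquad F(u)=|u|^{p-1}u,\quad p=\frac{d+2}{d-2},\quad x\in\R^d .
\end{equation}
A blow-up is of Type II if the $\dot H^1\times L^2$ norm of $(u,\partial_tu)$ stays bounded up to the blow-up time. A radial solution of this kind concentrates rescaled copies of the stationary solution
\[
W(x)=\Big(1+\frac{|x|^2}{d(d-2)}\Big)^{-\frac{d-2}{2}};
\]
see \cite{JL} and the references there. This classification does not say which rates of concentration occur.

In dimension $3$, Krieger, Schlag and Tataru \cite{KST} obtained the rates $\lambda(t)=t^{-1-\nu}$ for $\nu>1/2$, and Krieger and Schlag \cite{KS} reached all $\nu>0$. In dimension $4$, Hillairet and Rapha\"el \cite{HR} found smooth Type II solutions with a different rate. In dimension $5$, Jendrej \cite{J} obtained the exponents $\nu=3$ and $\nu>8$. Samuelian \cite{S} (see also \cite[Chapter 2]{Sthesis}) then covered $\nu>1$ for $d=4$ and $\nu>3$ for $d=5$.

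The proof in \cite{S} follows the scheme of \cite{KST}. It first builds an approximate solution of arbitrarily high order by alternating elliptic and hypergeometric corrections. For $d=5$ this involves expanding the nonlinearity separately in three regions. It then removes the error using the distorted Fourier transform of the linearized operator and a transference identity. For $d=3$, Kadar \cite{K} has recently replaced the second step by energy estimates and removed the symmetry assumption. His method still needs a high-order approximation and control of the zero and unstable modes.

We avoid both steps. The corrections in \cite{KST,S} are normalized to vanish at $r=0$, so they can be viewed as a formal solution of \eqref{nlw} with the data
\begin{equation}\label{axis}
u(t,0)=\lambda(t)^{\frac{d-2}{2}},\qquad \partial_ru(t,0)=0 .
\end{equation}
Our observation is that this problem can be solved directly and exactly.

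\begin{notation}
From now on $d\in\{4,5\}$, $\nu>0$, $r=|x|$, and all times are smaller than $1/e$. We set
\[
\lambda=t^{-1-\nu},\quad R=\lambda r,\quad u_0=\lambda^{\frac{d-2}{2}}W(R),\quad
\gamma=\frac{6-d}{2}\,\nu,\quad
\ell(t)=\begin{cases}|\log t|,&d=4,\\ 1,&d=5.\end{cases}
\]
The norm $\|f\|_{H^s_\lambda}=\|(1-\lambda^{-2}\Delta)^{s/2}f\|_{L^2(\R^d,dx)}$ is the norm of $H^s(\R^d)$ with derivatives taken in the variable $\lambda x$. Implicit constants may depend on $d$, $\nu$, the number of derivatives, the regularity exponents, and parameters that have already been fixed.
\end{notation}

\begin{theorem}\label{main}
Let $d\in\{4,5\}$, $\nu>0$ and $\delta>0$. There are $t_0>0$ and a radial solution $u$ of \eqref{nlw}, with $(u,\partial_tu)$ bounded and continuous from $(0,t_0]$ to $\dot H^1\times L^2$ and $u\in L^p_{\rm loc}((0,t_0];L^{2p})$, that has the following properties.
\begin{enumerate}
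\item On the cone $\cone=\{r\le t,\ 0<t\le t_0\}$ one has $u=u_0+\eta$ and $u>0$.
\item The solution blows up at $r=t=0$. It satisfies \eqref{axis}, and $\int_{r<t}|\nabla u|^2dx\to\|\nabla W\|_{L^2}^2$ as $t\to0$.
\item The function $\eta$ is the restriction to $\cone$ of a function $u^e$ supported in $r\le2t$. It belongs to $C^\alpha_{\rm loc}((0,t_0]\times\R^d)$ for all $\alpha<\frac12+\gamma$, and for $1\le s<1+\gamma$,
\begin{equation}\label{sob}
\|u^e(t)\|_{H^s_\lambda}+t\,\|\partial_tu^e(t)\|_{H^{s-1}_\lambda}\lesssim t^{1+\gamma}\ell(t).
\end{equation}
\item The local energy of $\eta$ tends to zero:
\[
E_{\rm loc}(t)=\int_{r<t}\eta_t^2+|\nabla\eta|^2+|\eta|^{p+1}\,dx\lesssim t^{2\gamma}\ell(t)^2 .
\]
\item For all $t\in(0,t_0]$ one has $\int_{r\ge t}u_t^2+|\nabla u|^2+|u|^{p+1}\,dx\le\delta$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with {\cite[Theorem 1.2]{S}}]\label{compare}
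In \cite{S} one has $\eta=u^e+\varepsilon$, where H\"older regularity of order close to $\frac12+\gamma$ is asserted only for $u^e$, and $\varepsilon$ is $O(t^{N_0})$ in Sobolev norms. Here $\varepsilon=0$, so the bound on $\varepsilon$ holds for every $N_0$. The ranges $0<\nu\le1$ for $d=4$ and $0<\nu<3$ for $d=5$ appear to be new.

The bound \eqref{sob} is printed in \cite{S} with $H^s(\R^d)$ in place of $H^s_\lambda$, and without $\ell$. Its justification, in the remark that ends Section 5 of \cite{S}, estimates $R$-derivatives in $L^2(dx)$, which is the norm used here. Both changes are necessary. We prove in Appendix \ref{app} that, in the range of $\nu$ considered in \cite{S}, no solution satisfies the statement with unscaled derivatives, and that for $d=4$ no solution satisfies it without $\ell$ in either norm. The logarithm is already present in the first correction (Lemma \ref{profile}) and is missed in \cite[Appendix B]{S}.
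\end{remark}

Section \ref{idea} explains the method. Section \ref{first} introduces the only correction to $u_0$ that we use. Section \ref{inner} constructs the solution in a narrow cone around the axis, and Section \ref{outer} continues it to $r=t$. Section \ref{end} deduces the regularity statements and extends the solution to $\R^d$. The only results on wave equations that we quote are the Strichartz estimate \eqref{strichartz} and finite speed of propagation for the linear equation. Both are used only in that last extension.

Several ingredients are borrowed. The correction of Section \ref{first} is the first iterate of \cite{KST,S}, whose holomorphic extension is also used in \cite{S}. The extension outside the cone is a variant of the small-energy argument in those papers. Exchanging space and time in a one-dimensional wave equation is a standard device in control theory \cite{Z,SZ}. Problem \eqref{axis} is a singular Cauchy problem of Euler--Poisson--Darboux type, and subtracting a leading term before contracting in a space of functions that vanish at $r=0$ is the usual Fuchsian method; see for instance \cite{BL}. The exponential weights in the contractions are Bielecki's classical device. A link between symbol bounds inside the cone and regularity at its boundary, as in Proposition \ref{conormal}, is also discussed in \cite{KK}. We do not know of an earlier construction of Type II blow-up by solving \eqref{axis}.

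\section{Integration from the Axis: Basic idea}\label{idea}

This section fixes the exponents and explains why \eqref{axis} is easy to solve. Put
\[
m=\frac{d-1}{2},\qquad \beta=\gamma-\frac{d-2}{2},\qquad \mu=m+\beta=\frac12+\gamma,\qquad M(t)=t^\beta\ell(t).
\]
The function $M$ will be the size of $\eta$. Direct computation gives
\begin{equation}\label{exponents}
t^\beta=\frac{\lambda^{\frac{d-2}{2}}}{(t\lambda)^2},\qquad t^{\frac d2}M=t^{1+\gamma}\ell,\qquad t^2M^{p-1}=(t^\gamma\ell)^{p-1}\to0\quad(t\to0).
\end{equation}
Away from the axis the bubble is smaller than $M$. Indeed, for fixed $b>0$ and $k\ge0$,
\begin{equation}\label{tail}
|\partial_{t,r}^ku_0|\lesssim_b t^{\beta+(d-4)\nu-k}=o(Mt^{-k})\qquad\text{for } r\ge bt,\ t\to0 .
\end{equation}

A radial function $f$ satisfies
\begin{equation}\label{oneD}
(\partial_r^2-\partial_t^2)(r^mf)=r^{m-2}\big(m(m-1)f-r^2\,\Box f\big).
\end{equation}
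If $r$ is the evolution variable, the value at $(t,r)$ depends on the triangle with vertices $(t,r)$ and $(t\pm r,0)$. This triangle lies in $\{t>0\}$ exactly when $r<t$. The light cone is therefore the domain of determinacy of the half-axis.

In this evolution the large potential $pu_0^{p-1}$ costs only a bounded Gr\"onwall factor, because $\int_0^\infty u_0^{p-1}r\,dr$ is finite and independent of $\lambda$. Its spectrum plays no role. To use this fact we need $\lambda$ to be nearly constant on the triangle, which is true in a narrow cone $r\le bt$. In the remaining region $bt\le r<t$ the quantity $r^2u^{p-1}$ is small. There the positive coefficient $m(m-1)$ dominates the right side of \eqref{oneD}, and d'Alembert's formula preserves positivity. In particular we never meet the point $u=0$, where $F$ fails to be smooth for $d=5$.

\section{Renormalization Step: A Single Iterate}\label{first}

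In this section we cancel the error $\partial_t^2u_0$ and estimate what remains. We allow complex $t$ and $r$, so that derivative bounds will follow from Cauchy's inequalities. Powers are principal branches, and $\langle R\rangle=1+|R|$.

Let $\Lambda=\frac{d-2}{2}+R\partial_R$. Since $t\partial_t\lambda=-(1+\nu)\lambda$,
\[
\partial_t^2u_0=t^\beta\lambda^2E(R),\qquad E=(1+\nu)^2\Lambda^2W+(1+\nu)\Lambda W .
\]
On the star-shaped domain $D=\{|R|<2\}\cup\{|\arg R|<\pi/12\}$, the number $1+R^2/(d(d-2))$ has argument at most $\pi/6$ in absolute value. Hence $W$ and $E$ are holomorphic on $D$, and
\begin{equation}\label{Wbounds}
|\arg W|\le\pi/4,\qquad |W|\asymp\langle R\rangle^{2-d},\qquad |E|\lesssim\langle R\rangle^{2-d}.
\end{equation}
Let $L(R)=\log(2+|R|)$ if $d=4$ and $L(R)=1$ if $d=5$.

\begin{lemma}[The profile]\label{profile}
The problem
\begin{equation}\label{Veq}
V''+\frac{d-1}{R}V'+pW^{p-1}V=E,\qquad V(0)=V'(0)=0,
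\end{equation}
has a holomorphic solution on $D$, which is even on $|R|<2$ and real for real $R$. It satisfies
\[
|V|\lesssim L,\qquad |RV'|+|R^2V''|\lesssim\langle R\rangle^{4-d},
\]
and $V/L$ tends to a constant $c_d>0$ as $|R|\to\infty$ in $D$.
\end{lemma}

\begin{proof}
The problem is equivalent to $V=J(E-pW^{p-1}V)$, where
\[
Jf(R)=\frac{R^2}{d-2}\int_0^1(\rho-\rho^{d-1})f(\rho R)\,d\rho .
\]
By \eqref{Wbounds} we have $|JE|\lesssim L$, and the $n$-th term of the Neumann series is at most
\[
\frac{CL(R)}{n!}\Big(C\int_0^{|R|}\langle y\rangle^{-4}y\,dy\Big)^n .
\]
The series therefore converges to a holomorphic function with $|V|\lesssim L$ and the stated symmetries. The bounds on $V'$ and $V''$ follow from \eqref{Veq} and
\begin{equation}\label{Vprime}
V'(R)=R^{1-d}\int_0^R(E-pW^{p-1}V)(y)\,y^{d-1}dy .
\end{equation}

If $d=4$, then $E=8\nu(1+\nu)R^{-2}+O(|R|^{-4})$ at infinity. So \eqref{Vprime} gives $V'=4\nu(1+\nu)R^{-1}+O(|R|^{-2})$, and $c_4=4\nu(1+\nu)$.

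If $d=5$, then $V'=O(|R|^{-2})$, so $V$ has a limit $c_5$ in the sector. The function $\Lambda W$ solves the homogeneous form of \eqref{Veq}, and $R^4(\Lambda W)'\to\frac92\,15^{3/2}$. Green's identity gives
\[
\int_0^\infty E\,\Lambda W\,R^4dR=\lim_{R\to\infty}R^4\big(V'\Lambda W-V(\Lambda W)'\big)=-\tfrac92\,15^{3/2}c_5 .
\]
An integration by parts gives $\int_0^\infty\Lambda^2W\,\Lambda W\,R^4dR=-\int_0^\infty(\Lambda W)^2R^4dR$. Therefore
\begin{equation}\label{sign}
\int_0^\infty E\,\Lambda W\,R^4dR=-\nu(1+\nu)\int_0^\infty(\Lambda W)^2R^4dR<0,
\end{equation}
and $c_5>0$.
\end{proof}

Define $v_1=t^\beta V(R)$ and $u_1=u_0+v_1$. By \eqref{Veq} and $\Delta u_0=-u_0^p$, the error of $u_1$ is
\begin{equation}\label{e1}
e_1:=u_1^p-\Box u_1=\big(u_1^p-u_0^p-pu_0^{p-1}v_1\big)-\partial_t^2v_1 .
\end{equation}
For small $c,\tau>0$ we estimate these functions on
\[
\Omega_\tau=\Big\{(t,r)\in\mathbb C^2:\ |t-\tau|+|r|<2c\tau,\ \text{ and }\ |r|<\lambda(\tau)^{-1}\text{ or }|\arg r|<\frac{\pi}{24}\Big\}.
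\]

\begin{lemma}[The approximate solution]\label{approx}
For all sufficiently small $c$ and $\tau$, the functions $u_0,v_1,e_1$ are holomorphic on $\Omega_\tau$ and satisfy
\[
|v_1|\lesssim M(\tau),\qquad \Re u_1\gtrsim M(\tau),\qquad |e_1|\lesssim\tau^{-2}M(\tau),
\]
with constants independent of $c$ and $\tau$.
\end{lemma}

\begin{proof}
Write $M=M(\tau)$. On $\Omega_\tau$ every fixed power of $t/\tau$ equals $1+O(c)$. For small $c$ it follows that $R=\lambda(t)r\in D$ and $|R|\le\tau^{-\nu}$, and that
\[
\Re u_0\asymp|u_0|\asymp\tau^{\beta-2\nu}\langle R\rangle^{2-d}.
\]
Lemma \ref{profile} gives $|v_1|+\tau^2|\partial_t^2v_1|\lesssim M$. If $|R|\le\tau^{-\nu/2}$, then $\Re u_0\gtrsim\tau^{\beta-\nu/2}$, which is much larger than $M$. If $|R|\ge\tau^{-\nu/2}$, then $\Re v_1\gtrsim M$ because $c_d>0$. In both cases $\Re u_1\gtrsim M$.

The segment from $u_0$ to $u_1$ thus lies in the right half-plane. Since $p>2$, Taylor's formula and \eqref{exponents} bound the bracket in \eqref{e1} by a constant times
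\[
\big(|u_0|^{p-2}|v_1|+|v_1|^{p-1}\big)|v_1|\lesssim\big(\tau^{-2}\langle R\rangle^{d-6}L(R)+M^{p-1}\big)M\lesssim\tau^{-2}M. \qedhere
\]
\end{proof}

\section{Exact solution near the axis by means of d'Alembert's formula}\label{inner}

We now correct $u_1$ to an exact solution in a narrow cone. We also show that two pieces of its Cauchy data on the boundary of that cone are positive, which is what the next section needs.

\begin{proposition}\label{propinner}
There are $b\in(0,\frac12)$, $T>0$ and a smooth positive radial solution $u=u_0+\eta$ of \eqref{nlw}, \eqref{axis} on a neighbourhood of $\{r\le bt,\ 0<t\le T\}$ such that, on this set,
\begin{equation}\label{innerbounds}
|\partial_t^j\nabla_x^k\eta|\lesssim M\,t^{-j}(r+\lambda^{-1})^{-k}\qquad(j,k\ge0).
\end{equation}
On the line $r=bt$ one has
\begin{equation}\label{data}
r^mu\asymp t^mM,\qquad t(\partial_t+\partial_r)(r^mu)\asymp t^mM .
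\end{equation}
\end{proposition}

\begin{proof}
\textbf{The integral equation.} For $g$ holomorphic on $\Omega_\tau$, set
\[
Ag(t,r)=\frac12\int_0^1\rho^{m-2}\int_{-(1-\rho)}^{1-\rho}g(t+\theta r,\rho r)\,d\theta\,d\rho .
\]
The points $(t+\theta r,\rho r)$ lie in $\Omega_\tau$, so $Ag$ is holomorphic there. The operator $A$ preserves evenness in $r$ on $|r|<\lambda(\tau)^{-1}$, and it preserves reality at real points. For real $t$ and $r>0$, the function $r^mAg$ is half the integral of $r^{m-2}g$ over the triangle with vertices $(t,r)$ and $(t\pm r,0)$. By d'Alembert's formula,
\[
(\partial_r^2-\partial_t^2)(r^mAg)=r^{m-2}g .
\]
In view of \eqref{oneD}, the function $u=u_1+z$ solves $\Box u=u^p$ as soon as
\[
z=\Phi z:=A\Big[m(m-1)z-r^2\big((u_1+z)^p-u_1^p+e_1\big)\Big].
\]

\textbf{The contraction.} Write $M=M(\tau)$. By Lemma \ref{approx} and \eqref{exponents}, there is $C_0$ independent of $c$ and $\tau$ such that, on $\Omega_\tau$,
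\[
|e_1|\le C_0\tau^{-2}M,\qquad p\,(2|u_1|)^{p-1}\le K(|r|),\qquad
K(y):=C_0\Big(\frac{\lambda(\tau)^2}{\langle\lambda(\tau)y\rangle^{4}}+\frac1{\tau^2}\Big).
\]
The weight $\psi(y)=\exp\big(3\int_0^yK(y')y'\,dy'\big)$ is increasing, and $1\le\psi\lesssim1$ on $[0,\tau]$ uniformly in $\tau$. Let $X$ be the complete metric space of holomorphic functions $z$ on $\Omega_\tau$ with
\[
\|z\|:=\sup\frac{|z(t,r)|}{|r|^2\psi(|r|)}\le2C_0\tau^{-2}M .
\]
Elements of $X$ satisfy $|z|\lesssim c^2M$. We fix $c$ so small that this implies $|z|\le\frac12\Re u_1$. For $z,\tilde z\in X$ we then have $|(u_1+z)^p-(u_1+\tilde z)^p|\le K(|r|)|z-\tilde z|$. With $y=|r|$ it follows that
\begin{align*}
\frac{|\Phi z-\Phi\tilde z|}{y^2\,\|z-\tilde z\|}
&\le\int_0^1\rho^m(1-\rho)\big(m(m-1)+\rho^2y^2K(\rho y)\big)\psi(\rho y)\,d\rho\\
&\le\frac{m(m-1)}{(m+1)(m+2)}\psi(y)+\int_0^yK(y')\psi(y')y'\,dy'
\le\Big(\frac16+\frac13\Big)\psi(y),
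\end{align*}
since $m\in\{\frac32,2\}$. Also $\|\Phi0\|\le C_0\tau^{-2}M$. Hence $\Phi$ is a contraction of $X$, with fixed point $z=\lim\Phi^n0$.

The formula for $\Phi$ does not involve $\tau$, so the iterates and their limits agree wherever two sets $\Omega_\tau$ overlap. The iterates are real at real points and even in $r$ near $r=0$. We obtain a single smooth radial solution $u=u_1+z\gtrsim M(t)$ on $r<2ct$ for small $t$, and it satisfies \eqref{axis}.

\textbf{Derivatives.} On $\Omega_\tau$ we have $|\eta|=|v_1+z|\lesssim M$. For real $0<r_0\le c\tau$ and small $\tau$, the set $\Omega_\tau$ contains the product of the disc $|t-\tau|<c\tau/2$ with each of the discs
\[
|r-r_0|<r_0/10\qquad\text{and}\qquad|r|<\lambda(\tau)^{-1}.
\]
On the second product, $\eta$ is a holomorphic function of $(t,r^2)$. Cauchy's inequalities give \eqref{innerbounds} for $r\le ct$: use the first product when $r\ge1/(2\lambda)$ and the second otherwise. Since $|z|\lesssim|r/\tau|^2M$, they also give $|r\partial_rz|\lesssim(r/t)^2M$.

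\textbf{The data on $r=bt$.} Let $0<b<\min(c,\frac12)$. On this line
\[
|r\partial_t\eta|+|r\partial_rz|\le CbM,
\]
with $C$ independent of $b$. For fixed $b$, the functions $u_0$, $r\partial_tu_0$, $r\partial_ru_0$ and $r\partial_rv_1=t^\beta RV'(R)$ are $o(M)$ as $t\to0$, by \eqref{tail} and Lemma \ref{profile}. Therefore $u\asymp M$ and
\[
r^{1-m}(\partial_t+\partial_r)(r^mu)=mu+O(bM)+o(M).
\]
The lower bound $u\gtrsim M$ is independent of $b$. Choosing first $b$ and then $T$ small proves \eqref{data}.
\end{proof}

\section{Exact solution up to the light cone}\label{outer}

In this section we continue the solution from the line $r=bt$ to the region $bt\le r<t$, and we estimate its derivatives there. In the null coordinates $\xi=t+r$ and $q=t-r$, we work on
\[
\Gamma=\{0<q\le\kappa\xi,\ \xi\le T\},\qquad\kappa=\frac{1-b}{1+b}.
\]
On $\Gamma$ we have $r\asymp t\asymp\xi$. By \eqref{oneD}, a positive function $u=r^{-m}w$ solves \eqref{nlw} exactly when
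\begin{equation}\label{null}
-\partial_\xi\partial_qw=G(w):=\tfrac14\big(m(m-1)r^{-2}w-r^{m(1-p)}w^p\big).
\end{equation}
The expected size of $w$ is $h(\xi)=\xi^mM(\xi)=\xi^\mu\ell(\xi)$. We will use the elementary bound
\begin{equation}\label{power}
\sup_{0<y\le\xi}y^\alpha\ell(y)+\int_0^\xi y^\alpha\ell(y)\frac{dy}{y}\lesssim_\alpha\xi^\alpha\ell(\xi)\qquad(\alpha>0).
\end{equation}

\begin{proposition}[Continuation]\label{propouter}
After decreasing $T$, the solution of Proposition \ref{propinner} extends to a smooth solution on $\Gamma$ with $w=r^mu\asymp h(\xi)$.
\end{proposition}

\begin{proof}
Let $w_{\rm in}=r^mu$, with $u$ from Proposition \ref{propinner}. The free wave with the same Cauchy data on $q=\kappa\xi$ is
\[
w_*(\xi,q)=w_{\rm in}(q/\kappa,q)+\int_{q/\kappa}^\xi(\partial_\xi w_{\rm in})(y,\kappa y)\,dy .
\]
By \eqref{data},
\[
w_*\asymp h(q/\kappa)+\int_{q/\kappa}^\xi h(y)\frac{dy}y\asymp h(\xi).
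\]
The last upper bound is \eqref{power}. For the lower bound, use the first term if $q/\kappa\ge\xi/2$ and the second otherwise.

We solve
\begin{equation}\label{volterra}
w=w_*+I\,G(w),\qquad If(\xi,q)=\int_{q/\kappa}^\xi\int_q^{\kappa y}f(y,q')\,dq'\,dy ,
\end{equation}
in the norm $\|w\|=\sup_\Gamma e^{Bq/\xi}|w|/h(\xi)$. On the domain of integration, $\theta=q'/y$ is at least $q/\xi$. Hence
\[
|I(r^{-2}w)|\lesssim\|w\|\int_0^\xi h(y)\frac{dy}{y}\int_{q/\xi}^\infty e^{-B\theta}d\theta\lesssim\frac{\|w\|}{B}\,h(\xi)e^{-Bq/\xi}.
\]
We fix $B$, independently of $T$, so that $\|I(r^{-2}w)\|\le\frac12\|w\|$.

Let $Y$ be the complete metric space of continuous functions on $\Gamma$ with $w\ge w_*$ and $\|w\|\le2\|w_*\|$. If $0\le w\le2\|w_*\|h$, then $u=r^{-m}w\lesssim e^BM$. For small $T$, \eqref{exponents} then gives $pr^2u^{p-1}\le m(m-1)$, and so
\[
0\le G'(w)=\frac{m(m-1)-pr^2u^{p-1}}{4r^2}\le r^{-2}.
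\]
Since $G(0)=0$ and $I$ preserves positivity, the right side of \eqref{volterra} maps $Y$ into itself and is a contraction. Its fixed point satisfies $w\asymp h$.

The function $G$ is smooth for $w>0$, and $I$ maps $C^k(\Gamma)$ to $C^{k+1}(\Gamma)$. So $w$ is smooth and solves \eqref{null}. It has the same Cauchy data as $w_{\rm in}$ on the non-characteristic line $q=\kappa\xi$. The equation determines all derivatives on this line from these data, so the two solutions join smoothly.
\end{proof}

\begin{proposition}[Derivatives near the light cone]\label{conormal}
Let $0<\sigma<\mu$. For all $j,k\ge0$, one has on $\Gamma$
\begin{equation}\label{wbounds}
|\partial_\xi^j\partial_q^kw|\lesssim h(\xi)\,\xi^{-j-k}\,(\xi/q)^{(k-\sigma)_+}.
\end{equation}
\end{proposition}

\begin{proof}
On the line $q=\kappa\xi$ the bound follows from \eqref{innerbounds} and \eqref{tail}. It holds on $\Gamma$ for $j=k=0$. Assume it for $j+k\le n$. We have $w\asymp h$, $r^{m(1-p)}h^p\lesssim\xi^{-2}h$, and
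\[
(k_1-\sigma)_++(k_2-\sigma)_+\le(k_1+k_2-\sigma)_+ .
\]
The chain rule therefore gives
\begin{equation}\label{Gbounds}
|\partial_\xi^j\partial_q^k[G(w)]|\lesssim h(\xi)\,\xi^{-2-j-k}(\xi/q)^{(k-\sigma)_+}\qquad(j+k\le n).
\end{equation}
Now let $j+k=n+1$. If $j,k\ge1$, then \eqref{wbounds} follows directly from \eqref{null} and \eqref{Gbounds}. If $k=0$, it follows from
\[
\partial_\xi^{n+1}w(\xi,q)=(\partial_\xi^{n+1}w)(\xi,\kappa\xi)+\int_q^{\kappa\xi}\partial_\xi^n[G(w)](\xi,q')\,dq' .
\]
If $j=0$, we integrate along the other characteristic:
\[
\partial_q^{n+1}w(\xi,q)=(\partial_q^{n+1}w)(q/\kappa,q)-\int_{q/\kappa}^\xi\partial_q^n[G(w)](y,q)\,dy .
\]
Put $h_1(y)=h(y)y^{-n-1}(y/q)^{(n+1-\sigma)_+}$. The right side is bounded by a constant times $h_1(q/\kappa)+\int_0^\xi h_1(y)\,dy/y$. For fixed $q$, the function $h_1$ is a multiple of $y^\alpha\ell(y)$ with $\alpha\ge\mu-\sigma>0$. So \eqref{power} bounds this sum by a constant times $h_1(\xi)$, which is \eqref{wbounds}.
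\end{proof}

\section{End of the proof}\label{end}

Let $t_0\le T/2$. We have a smooth positive solution $u=u_0+\eta$ on $\{r<t\le t_0\}$. Two tasks remain: to convert the pointwise bounds into H\"older and Sobolev bounds, and to extend $u$ to $\R^d$.

\subsection{Regularity of $\eta$}

We use the coordinates $(t,a)$ with $a=r/t$. Then $\partial_a=t\partial_r$, and the scaling field $S=\xi\partial_\xi+q\partial_q$ is $t\partial_t$ at fixed $a$. We have $q/\xi\asymp1-a$, and applying $\xi\partial_\xi$ or $q\partial_q$ does not worsen \eqref{wbounds}. Together with \eqref{tail}, this gives
\begin{equation}\label{abounds}
|S^j\partial_a^k\eta|\lesssim M(1-a)^{-(k-\sigma)_+}\qquad(b\le a<1).
\end{equation}

Let $n$ be the largest integer strictly below $\mu$, and take $\max(n,\frac12)<\sigma<\mu$. For $k\le n+1$ the right side of \eqref{abounds} is integrable in $a$. So $S^j\partial_a^k\eta$ extends continuously to $a=1$ for $k\le n$. In particular $u\asymp M>0$ also on $r=t$, which proves (1).

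Let $\Pi(t,a)=\sum_{k\le n}\pi_k(t)(a-1)^k$ be the Taylor polynomial of $\eta$ at $a=1$. By \eqref{abounds} and Taylor's formula, its coefficients are smooth with $|S^j\pi_k|\lesssim M$, and
\begin{equation}\label{taylor}
|S^j\partial_a^k(\eta-\Pi)|\lesssim M(1-a)^{\sigma-k}\qquad(j,k\ge0,\ b\le a<1).
\end{equation}
Fix $\chi\in C_c^\infty((\frac12,2))$ equal to $1$ near $1$. Define $u^e=\eta$ for $a\le1$ and $u^e=\chi(a)\Pi$ for $a>1$. Then
\[
u^e=f+g,\qquad f=(1-\chi)\eta\,\mathbf 1_{a<1}+\chi\Pi,\qquad g=\chi\,(\eta-\Pi)\mathbf 1_{a<1}.
\]

The function $f$ is smooth, is supported in $r\le2t$, and satisfies \eqref{innerbounds} everywhere. Hence, for every $s\ge0$,
\[
\|f\|_{H^s_\lambda}+t\|\partial_tf\|_{H^s_\lambda}+t\|\nabla f\|_{L^2}\lesssim t^{d/2}M .
\]
Using a smooth dyadic partition of unity, write $g=\sum_{i\ge0}g_i$ with $1-a\asymp2^{-i}$ on $\supp g_i$. At time $t$ this support has measure $O(2^{-i}t^d)$, and \eqref{taylor} gives
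\[
|\nabla_{t,x}^kg_i|\lesssim M\,2^{-i\sigma}(2^i/t)^k\qquad(k\ge0).
\]
We interpolate between integer orders. On compact time intervals this gives $\|g_i\|_{C^\alpha}\lesssim2^{-i(\sigma-\alpha)}$. Since $t\lambda\ge1$, it also gives, for $s\ge1$,
\[
\|g_i\|_{H^s_\lambda}+t\|\partial_tg_i\|_{H^{s-1}_\lambda}+t\|\nabla g_i\|_{L^2}\lesssim t^{d/2}M\,2^{-i(\sigma+\frac12-s)}.
\]
These bounds are summable when $\alpha<\sigma$ and $s<\sigma+\frac12$. We may take $\sigma$ arbitrarily close to $\mu=\frac12+\gamma$, and $t^{d/2}M=t^{1+\gamma}\ell$. This proves (3), as well as
\begin{equation}\label{energy}
\|\nabla_{t,x}u^e(t)\|_{L^2}\lesssim t^\gamma\ell(t).
\end{equation}
Statement (4) follows from \eqref{energy} and the embedding $\dot H^1\subset L^{p+1}$. Statement (2) follows from (4), because $t\lambda\to\infty$.

\subsection{Extension outside the cone}

We recall the Strichartz estimate \cite{GV,KT} for the admissible pair $(p,2p)$. Given data at $t_0$ in $\dot H^1\times L^2$ and a source in $L^1([0,t_0];L^2)$, the solution $v$ of the linear wave equation has $(v,\partial_tv)\in C([0,t_0];\dot H^1\times L^2)$, and
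\begin{equation}\label{strichartz}
\|v\|_{L^pL^{2p}}+\|\nabla_{t,x}v\|_{L^\infty L^2}\le C_d\big(\|\nabla_{t,x}v(t_0)\|_{L^2}+\|\Box v\|_{L^1L^2}\big).
\end{equation}

Fix $\zeta\in C_c^\infty((\frac14,2))$ equal to $1$ on $[\frac12,1]$. Put $U=\zeta(a)(u_0+u^e)$ and $\epsilon=t_0^\gamma\ell(t_0)$. By \eqref{tail} and \eqref{energy}, and since $|u^e|\lesssim M$, we have $\|\nabla_{t,x}U(t_0)\|_{L^2}\lesssim\epsilon$. Let
\[
P=\Box U=\zeta u^p+[\Box,\zeta]u\quad\text{for }r<t,\qquad P=0\quad\text{for }r\ge t .
\]
Inside the cone the commutator is supported in $\frac14\le a\le\frac12$. Thus $|P|\lesssim t^{-2}M$, and
\[
\|P\|_{L^1L^2}\lesssim\int_0^{t_0}t^{\gamma-1}\ell(t)\,dt\lesssim\epsilon .
\]
Consider on $[0,t_0]\times\R^d$ the problem
\[
\Box v=P+\mathbf 1_{r>t}F(v),\qquad(v,\partial_tv)(t_0)=(U,\partial_tU)(t_0).
\]
H\"older's inequality gives
\[
\|F(v)-F(\tilde v)\|_{L^1L^2}\lesssim\big(\|v\|_{L^pL^{2p}}+\|\tilde v\|_{L^pL^{2p}}\big)^{p-1}\|v-\tilde v\|_{L^pL^{2p}} .
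\]
For small $t_0$, the contraction principle therefore gives a radial solution $v$ for which the left side of \eqref{strichartz} is $O(\epsilon)$.

In the region $r<t$, the function $v$ and the smooth function $U$ solve the same linear equation with the same data at $t_0$. By finite speed of propagation they coincide there. In particular $v=u$ and $P=F(v)$ for $t/2<r<t$, so $v$ solves \eqref{nlw} on the whole region $r>t/2$.

We set $u=v$ for $r\ge t$. This gives a solution on $(0,t_0]\times\R^d$. It differs from $v$ by a smooth function supported in $r\le t/2$, so it has the stated continuity and integrability. Its $\dot H^1\times L^2$ norm is bounded by \eqref{energy}, \eqref{strichartz} and Hardy's inequality, since $|\partial_tu_0|\lesssim u_0/r$ on $\cone$. Finally, the integral in (5) is $O(\epsilon^2)$, which is at most $\delta$ for small $t_0$. Theorem \ref{main} is proved. \qed

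\appendix

\section{Some lower bounds on the remainder}\label{app}

This appendix justifies the two corrections described in Remark \ref{compare}. It is not used in the proof of Theorem \ref{main}.

\begin{proposition}\label{lower}
Let $u=u_0+\eta$ be any radial solution of \eqref{nlw} that is locally of class $H^2$ in the interior of $\cone$. Neither of the following can hold as $t\to0$:
\begin{enumerate}
\item[(a)] $\|\eta(t)\|_{L^\infty(r<t)}=o(t^\beta)$;
\item[(b)] $d=4$, $E_{\rm loc}(t)=O(1)$, and $\|\eta(t)\|_{L^2(r<t)}+t\|\eta_t(t)\|_{L^2(r<t)}=O(t^{1+\nu})$.
\end{enumerate}
\end{proposition}

The range of $\nu$ in \cite{S} is exactly the range $1+\gamma>d/2$. There the Sobolev bounds on $u^e$ and $\varepsilon$, together with the equation, give the local $H^2$ regularity assumed above. With unscaled derivatives they would give $\|\eta\|_{L^\infty}\lesssim t^{1+\gamma}=t^{\beta+d/2}$, hence (a). For $d=4$ and without $\ell$, they would give (b) in either norm, since $E_{\rm loc}\to0$ is also asserted.

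\begin{proof}
Let $0\le\phi\in C_c^\infty((1,2))$ be nonzero. Let $0\le\chi_1\le1$ be a smooth radial function, compactly supported in the unit ball and equal to $1$ for $r\le\frac12$. For small $\tau$ put
\[
\omega=\phi(t/\tau)\chi_1(x/\tau),\qquad Z=\lambda^{\frac{d-2}{2}}(\Lambda W)(R).
\]

Assume (a). By \eqref{exponents},
\[
\big|(\Box-pu_0^{p-1})\eta+\partial_t^2u_0\big|\lesssim u_0^{p-2}\eta^2+|\eta|^p\lesssim t^{-2}|\eta| .
\]
We test this against $\omega Z$. Since $\Delta Z+pu_0^{p-1}Z=0$, we have
\[
|Z|+\tau^2|(\Box-pu_0^{p-1})(\omega Z)|\lesssim u_0\lesssim\lambda^{-\frac{d-2}{2}}r^{2-d}.
\]
Therefore
\[
\Big|\iint\omega Z\,\partial_t^2u_0\,dx\,dt\Big|\lesssim\tau^{-2}\iint_{\supp\omega}u_0|\eta|\,dx\,dt=o(\tau^{1+2\nu}).
\]
The integral on the left equals
\[
\int\phi(t/\tau)\,t^{2\nu}\int_{\R^d}\chi_1\Big(\frac{y}{\tau\lambda(t)}\Big)E(y)\,\Lambda W(y)\,dy\,dt .
\]
As $\tau\to0$, the inner integral tends to a negative constant if $d=5$, by \eqref{sign}. It tends to $-\infty$ if $d=4$, because then $E\,\Lambda W\sim-64\nu(1+\nu)R^{-4}$. This is a contradiction.

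Assume (b). The radial Sobolev inequality gives $r|\eta|\lesssim1$, and also $ru_0\lesssim1$. Hence
\[
r^2|\Box\eta|=r^2|u^3-u_0^3-\partial_t^2u_0|\lesssim|\eta|+t^{\nu-1}.
\]
Let $\tilde\omega$ be a cutoff of the same form as $\omega$ that equals $1$ on $\supp\omega$. We integrate the identity $|\nabla\eta|^2=\eta_t^2+\eta\,\Box\eta-\frac12\Box(\eta^2)$ against $r^2\tilde\omega$ and obtain
\[
\iint\tilde\omega\,r^2|\nabla\eta|^2\lesssim\iint_{\supp\tilde\omega}\big(\tau^2\eta_t^2+\eta^2+\tau^{\nu-1}|\eta|\big)\lesssim\tau^{2\nu+3}.
\]
Consequently, in $L^2(\supp\omega)$,
\begin{equation}\label{replace}
\Lambda u=Z+O(\tau^{\nu+\frac32}),\qquad tu_t=-(1+\nu)Z+O(\tau^{\nu+\frac32}),
\end{equation}
where $\Lambda=1+r\partial_r$. Multiplying \eqref{nlw} by $\omega\Lambda u$ and integrating by parts gives the localized virial identity
\[
\iint\big(\omega u_t^2-\omega_tu_t\Lambda u\big)
=O\Big(\iint_{\supp\omega\,\cap\{r\ge\tau/2\}}|\nabla_{t,x}u|^2+\frac{u^2}{r^2}+u^4\Big)=O(\tau^{2\nu+1}).
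\]
On the other hand, $\int\chi_1(x/\tau)Z^2dx=t^{2+2\nu}(c_*|\log\tau|+O(1))$ for $\tau<t<2\tau$, with $c_*>0$. By \eqref{replace}, up to an error $O(\tau^{2\nu+1}|\log\tau|^{1/2})$, the left side of the virial identity equals
\begin{multline*}
c_*|\log\tau|\int\Big((1+\nu)^2t^{2\nu}\phi(t/\tau)+(1+\nu)t^{1+2\nu}\frac{d}{dt}\phi(t/\tau)\Big)dt\\
=-c_*\nu(1+\nu)|\log\tau|\int t^{2\nu}\phi(t/\tau)\,dt .
\end{multline*}
This has size $\tau^{2\nu+1}|\log\tau|$, which is again a contradiction.
\end{proof}

\begin{thebibliography}{KST09}

\bibitem[BL10]{BL} F.~Beyer and P.~G.~LeFloch, \emph{Second-order hyperbolic Fuchsian systems and applications}, arXiv:1011.0270.

\bibitem[GV95]{GV} J.~Ginibre and G.~Velo, \emph{Generalized Strichartz inequalities for the wave equation}, J. Funct. Anal. 133 (1995), 50--68.

\bibitem[HR12]{HR} M.~Hillairet and P.~Rapha\"el, \emph{Smooth type II blow-up solutions to the four-dimensional energy-critical wave equation}, Anal. PDE 5 (2012), 777--829.

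\bibitem[Jen17]{J} J.~Jendrej, \emph{Construction of type II blow-up solutions for the energy-critical wave equation in dimension 5}, J. Funct. Anal. 272 (2017), 866--917.

\bibitem[JL23]{JL} J.~Jendrej and A.~Lawrie, \emph{Soliton resolution for the energy-critical nonlinear wave equation in the radial case}, Ann. PDE 9 (2023); arXiv:2203.09614.

\bibitem[Kad26]{K} I.~Kadar, \emph{Smooth finite time singularity formation without quantization}, arXiv:2603.14985.

\bibitem[KK26]{KK} I.~Kadar and L.~Kehrberger, \emph{A note on exterior stability of isolated singularity formation for nonlinear wave equations}, arXiv:2602.03963.

\bibitem[KS14]{KS} J.~Krieger and W.~Schlag, \emph{Full range of blow up exponents for the quintic wave equation in three dimensions}, J. Math. Pures Appl. 101 (2014), 873--900.

\bibitem[KST09]{KST} J.~Krieger, W.~Schlag and D.~Tataru, \emph{Slow blow-up solutions for the $H^1(\R^3)$ critical focusing semilinear wave equation}, Duke Math. J. 147 (2009), 1--53.

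\bibitem[KT98]{KT} M.~Keel and T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem[Sam24]{S} D.~Samuelian, \emph{Construction of blow-up solutions for the focusing energy-critical nonlinear wave equation in $\R^4$ and $\R^5$}, arXiv:2407.08444.

\bibitem[Sam26]{Sthesis} D.~Samuelian, \emph{On blow-up dynamics for the nonlinear wave equation and the harmonic map heat flow}, PhD thesis, EPFL, 2026; arXiv:2611.06959.

\bibitem[SZ21]{SZ} Y.~Sara\c{c} and E.~Zuazua, \emph{Sidewise control of 1-d waves}, arXiv:2101.00473.

\bibitem[Zua93]{Z} E.~Zuazua, \emph{Exact controllability for semilinear wave equations in one space dimension}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993), 109--129.

\end{thebibliography}

\end{document}
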